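\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\TOL}{\mathsf{TOL}}
\newcommand{\Bd}{\mathrm{Bd}_{\theta^*}}
\newcommand{\step}[2]{\medskip\noindent\underline{\textbf{Step #1.}} \emph{#2}}

\title{\textsc{Informational Puts and the Last Doubter}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koh, Sanguanmoo and Uzui (2024) show that a disclosure policy they call an
informational put closes both the multiplicity gap and the commitment gap in
dynamic binary-action coordination games. I give a short proof of their theorem
for the same policy. The policy can send only boundedly many good signals in a
row, so such a run has a last stage at which anyone doubts the designer's
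preferred action. A single inequality rules that stage out. This replaces their
infinite iteration over regions of beliefs, and treats any finite number of
states at once.
\end{abstract}

\section{Introduction}

A creditor who rolls over a loan, or a firm that adopts a standard, is stuck
with the decision for some time. Whether it pays depends on an unknown state and
on what others do in the meantime, so pessimism about others can be
self-fulfilling. \citet*{KSU}, henceforth KSU, show that a designer can remove
this problem with public information alone. She says nothing while play tracks a
target, and answers each shortfall with a signal that is very likely to be mildly
good. Their main theorem is that this policy does as well in its worst equilibrium
as any policy does in its best, and that the designer never wishes to abandon it,
in both cases up to an arbitrarily small error.

This paper reproves that result (Theorem~\ref{thm:main}). The difficult part is
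to show that everyone takes the designer's preferred action wherever it would be
strictly optimal under the most optimistic conjecture about others. I deduce this
from two observations.

\begin{enumerate}
\item \textbf{Runs of good news are bounded.} Each good signal makes up for the
shortfall that triggered it. The upward steps in beliefs therefore stay bounded
away from zero along a run of good signals, and there is room for only so many of
them. This is a property of the policy and involves no incentives.
\item \textbf{There is no last doubter.} Consider the last stage of such a run at
which some player is willing to take the other action. She knows that play stays
near the target until the next signal, that this signal is very likely good, and
that nobody hesitates after it. These risks are too small to justify her doubt.
\end{enumerate}

\paragraph{Related Literature.} The only earlier proof I know of is KSU's. It
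proceeds by contagion, in the tradition of \citet{FP} and \citet*{BFP}. Starting
from the upper dominance region, it builds an infinite sequence of regions whose
boundaries are translates of one another. In each round it estimates payoffs case
by case and checks that good news lands in the previous region. It then identifies
the limit, and passes from two states to many through a family of auxiliary games.
The proof below has no regions, landing condition, limit or auxiliary games.

Much is nonetheless taken from KSU. The model, the policy and the theorem are
theirs. So is the idea of bounding a player's loss by the tolerated shortfall plus
the chance of bad news. My upper bound on the designer's value is a variant of
their optional stopping argument, which is a dynamic form of Bayes plausibility
\citep{KG}. Reasoning backward from the last movers is familiar in coordination
games with finitely many players or groups \citep{Gale,BZ}, and testing incentives
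at the most optimistic belief at which an action survives is familiar from global
games \citep{CvD}. What I add is that informational puts have a last stage of their
own, although time is unbounded and players form a continuum.

\section{Model}

\paragraph{Environment.} The model is that of KSU. The state lies in a finite set
$\Theta$, and the common prior $\mu_0$ has full support. A unit mass of players
choose between actions $0$ and $1$ in continuous time, each revising at the ticks
of an independent Poisson clock with rate $\lambda>0$. If a fraction $\pi_s$ of
those revising at time $s$ choose $1$, the mass $A_s$ playing $1$ obeys
$\dot A_s=\lambda(\pi_s-A_s)$. Starting from $A_t$, play therefore lies between
\[
\underline A_s:=A_te^{-\lambda(s-t)}\qquad\text{and}\qquad
\bar A_s:=1-(1-A_t)e^{-\lambda(s-t)} .
\]

\paragraph{Payoffs.} Players discount flow payoffs $u(a,A,\theta)$ at rate $r>0$.
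The difference $\Delta u(A,\theta):=u(1,A,\theta)-u(0,A,\theta)$ is continuously
differentiable and strictly increasing in $A$, and some \emph{dominant state}
$\theta^*$ has $\Delta u(0,\theta^*)>0$. Choose units so that
$\Delta u(0,\theta^*)=1$, and let $L$ be a Lipschitz constant for all the
functions $\Delta u(\cdot,\theta)$.

\paragraph{Dynamic information policies.} A history $H_t\in\mathcal H$ records
public beliefs and a feasible path of aggregate play up to time $t$. A policy
$\bm\mu\in\mathcal M$ is a c\`adl\`ag martingale of public beliefs, which may
respond to past play. A signal that is due at a history is sent at once, before
anyone moves.

\paragraph{Strategies and equilibria.} Strategies map histories to mixed actions,
and equilibrium means subgame perfect equilibrium. As in KSU, it is understood
that a policy and a strategy profile $\sigma$ induce a continuation law at each
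history. One player cannot affect the history, and her choice matters only until
her next tick. With $\rho:=r+\lambda$, her gain from choosing $1$ is thus
proportional to
\[
W(H_t):=\Ex^\sigma\Big[\int_t^\infty\rho e^{-\rho(s-t)}\Delta u(A_s,\theta)\,ds
\,\Big|\,H_t\Big].
\]
Equilibrium requires that she choose $1$ when $W>0$ and $0$ when $W<0$.

\paragraph{Designer's problem.} The designer's payoff $\phi(\bm A)$ is a bounded,
increasing functional of the path of play. Let $\underline V(\bm\mu|H)$ and
$\overline V(\bm\mu|H)$ be the infimum and supremum of $\Ex^\sigma[\phi(\bm A)|H]$
over equilibria of the subgame at $H$. Her values under adversarial and favorable
selection are
\[
\mathrm{(ADV)}:=\sup_{\bm\mu\in\mathcal M}\underline V(\bm\mu|H_0),\qquad
\mathrm{(OPT)}:=\sup_{\bm\mu\in\mathcal M}\overline V(\bm\mu|H_0).
\]
Here and below, suprema range over policies that have an equilibrium.

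\paragraph{Sequential optimality.} The designer's gain from abandoning $\bm\mu$ at
$H$ is $\sup_{\bm\mu'}\underline V(\bm\mu'|H)-\underline V(\bm\mu|H)$. Sequential
optimality asks that this vanish at every history, on or off the path.

\section{Optimal dynamic information}\label{sec:main}

The policy is built from three objects, all due to KSU.

\begin{definition}[Lower dominance region]
The gain from action $1$ when all later movers choose $1$ is
\[
G(\mu,A):=\sum_{\theta}\mu(\theta)\int_0^\infty\rho e^{-\rho s}
\Delta u\big(1-(1-A)e^{-\lambda s},\theta\big)\,ds .
\]
The lower dominance region is $\Psi_{LD}(A):=\{\mu\in\Delta(\Theta):G(\mu,A)\le0\}$.
\end{definition}

Note that $G$ is linear in $\mu$, that $G(\mu,\cdot)$ is increasing and
$L$-Lipschitz for each belief $\mu$, and that $G(\delta_{\theta^*},A)\ge1$.

\begin{definition}[Distance]
Let $\Bd:=\{\mu\in\Delta(\Theta):\mu(\theta^*)=0\}$. For $\mu\ne\delta_{\theta^*}$,
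put $\hat d(\mu):=(\delta_{\theta^*}-\mu)/(1-\mu(\theta^*))$ and
\[
D(\mu,A):=\min\{\alpha\ge0:\mu-\alpha\hat d(\mu)\in\Psi_{LD}(A)\cup\Bd\}\le 1 .
\]
\end{definition}

\begin{definition}[Maximal escape probability]\label{def:p}
Writing $|q|:=\sum_\theta q(\theta)$ for $q\in\mathbb R^\Theta$, let
\[
p^*(\mu,A):=\max\{|q|:0\le q\le\mu,\ G(q,A)\ge0\}.
\]
\end{definition}

\paragraph{Construction of informational puts.} Fix a large $M$ and a small $m>0$.
Any pair with
\begin{equation}\label{eq:const}
M\ge L\qquad\text{and}\qquad L(1+2M)\,m<1
\end{equation}
will do. The \emph{tolerance} $\TOL$ is any continuous, strictly increasing
function on $[0,1]$ with $0\le\TOL(D)\le mD^2$.\footnote{This covers both forms
used by KSU: $mD^2$ in their text, and a multiple of $D^2/(D+M)$ in their
appendix.} The \emph{target} $Z$ starts at $A_0$, follows $\dot Z=\lambda(1-Z)$, and
is reset to $A$ at each signal. The \emph{shortfall} $Y:=Z-A$ is thus nonnegative.

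Fix $\eta\in(0,1)$. If the state is known there is nothing to disclose. Otherwise,
at belief $\mu\notin\Bd$ and play $A$, the policy $\bm\mu^\eta$ acts as follows.
\begin{enumerate}
\item \textbf{Silence.} If $D>0$ and $Y<\TOL(D)$, no signal is sent.
\item \textbf{Injection.} If $D>0$ and $Y\ge\TOL(D)$, let
$U:=\min\{M\cdot\TOL(D),\,1-\mu(\theta^*)\}$. The belief moves to
\[
\begin{cases}
\mu+U\hat d(\mu)&\text{(\emph{good} signal) with probability }\frac{D/2}{U+D/2},\\[2pt]
\mu-\frac D2\hat d(\mu)&\text{(\emph{bad} signal) with probability }\frac{U}{U+D/2}.
\end{cases}
\]
\item \textbf{Jump.} If $\mu\in\Psi_{LD}(A)$, let $p:=\max\{p^*(\mu,A)-\eta,0\}$ and
take any belief $\mu^+\notin\Psi_{LD}(A)\cup\Bd$ with $p\mu^+\le\mu$. The belief
moves to $\mu^+$ with probability $p$, and otherwise to $(\mu-p\mu^+)/(1-p)$.
\end{enumerate}

A suitable $\mu^+$ exists. If $q$ attains $p^*$, then
$q':=(1-\eta)q+\eta\mu(\theta^*)\delta_{\theta^*}$ satisfies $q'\le\mu$,
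$q'(\theta^*)>0$, $G(q',A)>0$ and $|q'|\ge p$, so $\mu^+=q'/|q'|$ works. This also
shows that $p^*$ is the least upper bound on the chance of leaving $\Psi_{LD}(A)$
with one signal, which is its meaning in KSU.

The description above settles three points that KSU leave open. First, the upward
step is capped so that beliefs stay in the simplex. Second, $\mu^+$ is required to
put weight on $\theta^*$.\footnote{This is automatic when $\eta<\mu(\theta^*)$,
since otherwise $p\mu^++\mu(\theta^*)\delta_{\theta^*}$ would exceed the maximum in
Definition~\ref{def:p}.} Third, the rules need completing at some histories. After
a failed jump, let the designer reveal the state rather than jump again in the same
instant; the proof does not use this choice. If signals accumulate in finite time,
the rules resume from the limiting belief. On $\Bd$, where KSU's injection
probabilities read $0/0$, the policy is specified in Appendix~\ref{app:face}.

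\begin{theorem}[Koh, Sanguanmoo and Uzui]\label{thm:main}
Informational puts have the following properties.
\begin{itemize}
\item[(i)] \textbf{Form and value.}
$\displaystyle\lim_{\eta\downarrow0}\underline V(\bm\mu^\eta|H_0)
=\mathrm{(ADV)}=\mathrm{(OPT)}$.
\item[(ii)] \textbf{Sequential optimality.}
$\displaystyle\lim_{\eta\downarrow0}\ \sup_{H\in\mathcal H}
\Big|\underline V(\bm\mu^\eta|H)-\sup_{\bm\mu'\in\mathcal M}\underline V(\bm\mu'|H)\Big|=0$.
\end{itemize}
In both limits the error is at most $\eta\,(\sup\phi-\inf\phi)$.
\end{theorem}

\begin{proof}
The proof is in Appendix~\ref{app:proof}.
\end{proof}

\section{Robustness and generalizations}

\paragraph{Payoffs and frictions.} The proof uses only that
$\Delta u(\cdot,\theta)$ is nondecreasing and Lipschitz, and that there is a
dominant state. Condition~\eqref{eq:const} does not involve $r$, $\lambda$ or the
number of states.

\paragraph{Size of bad news.} The downward step can be $\gamma D$ for any
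$\gamma\in(0,1)$. The only change is that $M/\gamma$ replaces $2M$ in
\eqref{eq:const} and in Step~2 of the proof.

\paragraph{Other environments.} KSU also study finite populations, private
information, regime change and stopping games. I do not revisit those extensions.

\section{Discussion}

In this proof each feature of the put has a separate job. The upward step is large
relative to the tolerance, which bounds runs of good news. It is small relative to
the downward step, which makes bad news too rare to deter the last doubter. Bad
news is inconclusive, which lets the argument start again after either signal and
so makes the designer willing to send it. A player's incentive to take action $1$
requires no assumption about how others behave after bad news.

\appendix

\section{Proofs}\label{app:proof}

\paragraph{Preliminaries.} In every state,
$0\le\Delta u(\bar A_s,\theta)-\Delta u(A_s,\theta)\le L(\bar A_s-A_s)$. Hence,
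under any policy and any strategies,
\begin{equation}\label{eq:W}
0\le G(\mu_t,A_t)-W(H_t)\le
L\,\Ex^\sigma\Big[\sup_{s\ge t}(\bar A_s-A_s)\,\Big|\,H_t\Big].
\end{equation}

\begin{lemma}\label{lem:D}
Let $\mu\ne\delta_{\theta^*}$. Then $D(\mu,\cdot)$ is nondecreasing and
$L$-Lipschitz. Where $D>0$ we have $G\ge D$, and moving the belief by
$\alpha\hat d(\mu)$, with $-D<\alpha<1-\mu(\theta^*)$, adds $\alpha$ to both
$\mu(\theta^*)$ and $D$.
\end{lemma}

\begin{proof}
Write $\mu=x\delta_{\theta^*}+(1-x)\nu$ with $\nu\in\Bd$. Moving by
$\alpha\hat d(\mu)$ adds $\alpha$ to $x$ and leaves $\nu$ fixed. Put
$g:=G(\delta_{\theta^*},A)\ge1$ and $h:=\max\{0,-G(\nu,A)\}$. The belief lies in
$\Psi_{LD}(A)\cup\Bd$ exactly when $x\le h/(g+h)$, so
\[
D=\max\Big\{0,\ x-\frac h{g+h}\Big\}.
\]
If $D>0$, then $G\ge xg-(1-x)h=(g+h)D\ge D$. Finally, if $g',h'$ are the values at
$A'>A$, then $g'-g$ and $h-h'$ lie in $[0,L(A'-A)]$. Since $g'+h'\ge1$, so does
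\[
\frac h{g+h}-\frac{h'}{g'+h'}=\frac{h(g'-g)+g(h-h')}{(g+h)(g'+h')}.\qedhere
\]
\end{proof}

Between signals, $\dot Y=\lambda(1-\pi)-\lambda Y$. So while everyone chooses $1$,
the shortfall does not rise and the tolerance does not fall, and a silent designer
stays silent. In particular $\bm\mu^\eta$ has an equilibrium, in which players
choose $1$ exactly when $G>0$. Indeed, movers then have $W=G$ where $G>0$, and
$W\le0$ elsewhere by \eqref{eq:W}.

\paragraph{Outline of proof.} Steps 1 and 2 establish the following claim.
\begin{itemize}
\item[$(\star)$] Under $\bm\mu^\eta$, from any history with
$\mu\notin\Psi_{LD}(A)\cup\Bd$, play follows $\bar A$ in every equilibrium.
\end{itemize}
Step 3 bounds what any policy can achieve, and Step 4 combines the two.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Claim $(\star)$ is immediate at $\mu=\delta_{\theta^*}$, where action $1$ is
dominant. If an injection is due, both posteriors lie outside
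$\Psi_{LD}(A)\cup\Bd$ and the shortfall is reset to zero. It therefore suffices to
prove $(\star)$ at a history $H^\circ$ with distance $D^\circ>0$ at which no signal
is due.

Call a continuation of $H^\circ$, with arbitrary play, \emph{lucky} if every signal
since $H^\circ$ has been good and the belief has not reached $\delta_{\theta^*}$.
Its signals divide the time since $H^\circ$ into \emph{stages}.

\step{1}{The number of signals in a lucky history is bounded.}

Suppose a stage begins with play $A'$ and distance at least $D^\circ$, as the first
one does. The target starts at or above $A'$ and does not fall. So throughout the
stage, including its last instant,
\begin{equation}\label{eq:drop}
A_s\ge Z_s-\TOL(D_s)\ge A'-\TOL(D_s).
\end{equation}
By Lemma~\ref{lem:D},
\[
D_s+L\cdot\TOL(D_s)\ge D^\circ .
\]
As $Lm<1$, this gives $D_s\ge D^\circ/2$, so the stage can end only with an
injection. As $M\ge L$, it also shows that a good signal, which adds
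$M\cdot\TOL(D_s)$ to the distance, starts the next stage at distance at least
$D^\circ$. The same therefore holds in every stage. Each signal in a lucky history
thus raises $\mu(\theta^*)$ by at least $M\cdot\TOL(D^\circ/2)$, and there are at
most $1/(M\cdot\TOL(D^\circ/2))$ of them.

\step{2}{There is no last doubter.}

Fix an equilibrium. Call a lucky history \emph{doubtful} if no signal is due and
$W\le0$, and suppose that one exists. By Step 1 we may let $\mathcal L$ be the set
of doubtful histories with the largest number of signals. Put
$c:=\sup_{\mathcal L}D\in(0,1]$. Take any $H_t\in\mathcal L$, follow equilibrium
play from there, and let $T\le\infty$ be the time of the next signal.

\emph{Until $T$ the shortfall is at most $\TOL(c)$.} This is true at $t$. If
$Y_s>\TOL(c)$ at some $s<T$, then $D_s>c$ because $Y_s<\TOL(D_s)$. That history is
not in $\mathcal L$, so it is not doubtful and everyone chooses $1$. Thus $Y$ cannot
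rise while above $\TOL(c)$, and so it never gets there.

\emph{The signal at $T$ is bad with probability at most $2Mmc$.} It is sent when
$\TOL(D)=Y\le\TOL(c)$, so at a distance $D\le c$. The probability is at most
$2U/D\le2MmD$.

\emph{After a good signal at $T$, everyone chooses $1$ forever.} Either the belief
is $\delta_{\theta^*}$, or the histories that follow are lucky and have too many
signals to be doubtful. In both cases everyone chooses $1$ and the designer stays
silent.

Now $\bar A_s\le Z_s$ before $T$, and $\bar A_s-A_s$ does not grow while everyone
chooses $1$. So $\sup_{s\ge t}(\bar A_s-A_s)$ is at most $\TOL(c)\le mc$ unless a bad
signal arrives at $T$, and it is always at most $1$. Since $W(H_t)\le0$,
Lemma~\ref{lem:D} and \eqref{eq:W} give
\[
D(\mu_t,A_t)\ \le\ G(\mu_t,A_t)-W(H_t)\ \le\ L\,(mc+2Mmc).
\]
Taking the supremum over $H_t\in\mathcal L$ yields $c\le L(1+2M)m\,c$, which
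contradicts \eqref{eq:const}. Hence no history is doubtful. From $H^\circ$ on,
everyone chooses $1$ and the designer stays silent. This proves $(\star)$.

\step{3}{An upper bound for every policy and equilibrium.}

Fix a time-$t$ history $H$ with belief $\mu$ and play $A$. Let $\bar\phi$ and
$\underline\phi$ be the designer's payoffs when play continues along $\bar A$ and
$\underline A$. Take any policy and equilibrium, condition on $H$, and let
$\tau:=\inf\{s\ge t:A_s>\underline A_s\}$.

If $\tau<\infty$, some players choose $1$ at a sequence of times $s\downarrow\tau$,
and $G(\mu_s,A_s)\ge0$ at those times by \eqref{eq:W}. Right-continuity and
$A_\tau\le A$ give $G(\mu_\tau,A)\ge0$, where $\mu_\tau$ incorporates any signal sent
at $\tau$. By linearity, $q:=\Ex[\mu_\tau\mathbf 1\{\tau<\infty\}]$ has
$G(q,A)\ge0$. By optional stopping,\footnote{A bounded right-continuous martingale
keeps its mean when evaluated at an optional time $\tau\le\infty$, its value at
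$\infty$ being its limit \citep[Theorem~1.3.22]{KS}.} $0\le q\le\Ex[\mu_\tau]=\mu$.
Hence $\mathbb P(\tau<\infty)=|q|\le p^*(\mu,A)$. The designer gets $\underline\phi$
when $\tau=\infty$ and at most $\bar\phi$ otherwise, so her expected payoff is at
most
\[
V^*(H):=\underline\phi+p^*(\mu,A)\,(\bar\phi-\underline\phi).
\]

\step{4}{Value and sequential optimality.}

Suppose $\mu\notin\Bd$. By $(\star)$, every equilibrium under $\bm\mu^\eta$ follows
$\bar A$ for sure if $\mu\notin\Psi_{LD}(A)$, and with probability at least
$p^*(\mu,A)-\eta$ otherwise. Together with Step 3,
\[
V^*(H)-\eta(\bar\phi-\underline\phi)\le\underline V(\bm\mu^\eta|H)
\le\sup_{\bm\mu'}\underline V(\bm\mu'|H)
\le\sup_{\bm\mu'}\overline V(\bm\mu'|H)\le V^*(H).
\]
At $H=H_0$ this is (i). It is also (ii), with the stated error, at every history
with $\mu\notin\Bd$. Appendix~\ref{app:face} defines the policy on $\Bd$ and obtains
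the same bound there.
\end{proof}

\section{Histories that rule out the dominant state}\label{app:face}

Beliefs in $\Bd$ play no part in Theorem~\ref{thm:main}(i), and KSU's uniqueness
argument excludes them. Part (ii) ranges over all histories, however, and silence
on $\Bd$ would not do. For example, let $\Delta u(A,\theta)=A+\theta$ and
$\Theta=\{-2,1,2\}$, with $\theta^*=1$. If $A_t=0$ and the belief is uniform on
$\{-2,2\}$, then $A\equiv0$ is an equilibrium path under silence, whereas a put aimed
at state $2$ secures $\bar A$. The remedy is to aim at another state when one is
available.

If the belief is degenerate, all policies coincide and there is nothing to prove.
Otherwise let
\[
\underline g(A,\theta):=\int_0^\infty\rho e^{-\rho s}\Delta u(Ae^{-\lambda s},\theta)\,ds
\]
be the gain from action $1$ in state $\theta$ when all later movers choose $0$. It is
continuous and increasing in $A$. On reaching a history $H_t$ with $\mu_t\in\Bd$, the
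designer makes a \emph{fresh start} as follows.

\medskip\noindent\textbf{Case 1: $\underline g(A_t,\theta)\le0$ on the support of
$\mu_t$.} She reveals the state. No policy does better. Given any policy and
equilibrium, change play to $0$ at all histories that have followed $\underline A$
since $t$. At these histories
$W=\sum_\theta\mu_s(\theta)\underline g(\underline A_s,\theta)\le0$, and other
histories never lead back to them. The result is an equilibrium with path
$\underline A$, so every policy has $\underline V=\underline\phi$.

\medskip\noindent\textbf{Case 2: $\underline g(A_t,\theta')>0$ for some $\theta'$ in
the support.} Pick $\epsilon>0$ such that $\underline g(A_{\min},\theta')>0$, where
$A_{\min}:=\max\{A_t-\epsilon,0\}$. Rescale payoffs, and with them $L$, so that this
number is $1$. Choose $M$ and $m$ satisfying \eqref{eq:const} and
$1/M+m\le\epsilon$. The designer resets the target and follows
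Section~\ref{sec:main} with these constants and with $\theta'$ in place of
$\theta^*$. She makes a fresh start whenever the belief changes other than by a good
signal.

Play stays in $[A_{\min},1]$ along lucky continuations of $H_t$. Indeed, by
\eqref{eq:drop}, each completed stage lowers $A$ by at most $1/M$ times the ensuing
rise in $\mu(\theta')$, and so by at most $1/M$ in total. The current stage lowers it
by at most $m$.

The dominant state entered the construction and Appendix~\ref{app:proof} through two
facts only: $G(\delta_{\theta^*},A)\ge1$, and everyone chooses $1$ forever once the
belief reaches $\delta_{\theta^*}$. Both hold for $\theta'$ when $A\ge A_{\min}$,
because $G\ge W\ge\underline g(A,\theta')\ge1$ at $\delta_{\theta'}$. Hence Steps 1 and
2 show that play follows $\bar A$ from $H_t$, or from any lucky continuation of it,
whenever $G>0$ and no signal is due. A bad signal or a successful jump leaves $G>0$,
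$\mu(\theta')>0$ and $A\ge A_{\min}$. It therefore leads either to $\delta_{\theta'}$
or to a fresh start in Case 2 with $G>0$, and play again follows $\bar A$. Step 4 now
applies unchanged, which gives the bound in Theorem~\ref{thm:main}(ii) at all
remaining histories. \qed

\end{document}
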